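\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\mc{\mathcal}
\newcommand\one{\mathbf 1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Ex}{E}
\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the step thresholds for random nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two random words of length $\ell$ in the standard generators of $U_n(\Z)$ generate a random nilpotent group. Delp, Dymarz and Schaffer-Cohen proved that this group stops being abelian when $\ell$ is of order $\sqrt n$, and reaches full step somewhere between $n^2$ and $n^3$. Harris later located the second threshold at $n^2$. We give a short, elementary and self-contained proof of all of these statements. It uses no local limit theorem, and it detects full step with one commutator whose corner entry is a product of $2\times2$ determinants and a nonzero integer.
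\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proofs of two threshold theorems for random torsion-free nilpotent groups. The lower central series of a group $G$ is given by $G_0=G$ and $G_d=[G_{d-1},G]$. If some $G_r$ is trivial then $G$ is nilpotent, and the least such $r$ is its \emph{step}.

Gromov's random presentations (see \cite{Ollivier}) do not produce interesting nilpotent groups, so other models are needed. One may take random quotients of a free nilpotent group, as in \cite{CDDHS}. Delp, Dymarz and Schaffer-Cohen \cite{DDS} instead take random subgroups of $U_n(\Z)$, the group of upper unitriangular $n\times n$ integer matrices. Their model is natural because every finitely generated torsion-free nilpotent group embeds in some $U_n(\Z)$ \cite{Hall}.

Write $e_{i,j}$ for the matrix units, and put $A_i=I+e_{i,i+1}$ and $S=\{A_1^{\pm1},\dots,A_{n-1}^{\pm1}\}$. Choose $2\ell$ \emph{letters} $V_1,\dots,V_\ell,W_1,\dots,W_\ell$ independently and uniformly from $S$, and set
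\[
V=V_1\cdots V_\ell,\qquad W=W_1\cdots W_\ell,\qquad G_{\ell,n}=\langle V,W\rangle .
\]
The length $\ell\geq1$ is a function of $n$, and limits are taken as $n\to\infty$. We write $\ell\in o(f)$, $\ell\sim f$ or $\ell\in\omega(f)$ when $\ell/f$ tends to $0$, $1$ or $\infty$ respectively. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$. The first theorem is proved in Section~\ref{sec:comm}.

\begin{theorem}[Delp--Dymarz--Schaffer-Cohen]\label{thm:abelian}
The group $G_{\ell,n}$ satisfies the following.
\begin{enumerate}
\item For $\ell\in o(\sqrt n)$, it is a.a.s.\ abelian.
\item For $\ell\sim c\sqrt n$ with $c>0$ fixed, it is abelian with probability tending to $e^{-2c^2}$.
\item For $\ell\in\omega(\sqrt n)$, it is a.a.s.\ nonabelian.
\end{enumerate}
\end{theorem}

A subgroup of $U_n(\Z)$ has step at most $n-1$, and it has \emph{full step} if equality holds. The second theorem is proved in Section~\ref{sec:full}.

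\begin{theorem}[Delp--Dymarz--Schaffer-Cohen, Harris]\label{thm:full}
The group $G_{\ell,n}$ satisfies the following.
\begin{enumerate}
\item For $\ell\in o(n^2)$, it a.a.s.\ fails to have full step.
\item For $\ell\in\omega(n^2)$, it a.a.s.\ has full step.
\end{enumerate}
\end{theorem}

In \cite{DDS}, Part 2 is obtained for $\ell\in\omega(n^3)$. The stronger form stated here is due to Harris \cite{Harris}. Our proof also gives a rate: full step fails with probability $O((n^2/\ell)^{1/3})$.

\subsection{Outline}
The proofs in \cite{DDS} rest on a Fourier-analytic local limit theorem, uniform in $n$, for the superdiagonal entries of $V$ and $W$. That estimate requires $\ell\in\omega(n)$, so other ranges of $\ell$ get separate arguments. Harris uses the same estimate. He expands general nested commutators in $V$ and $W$ as polynomials, derives identities for their coefficients, and fits a commutator to the pattern of zeros on the superdiagonal of $V$. He then shows that this pattern is a.a.s.\ of a suitable kind. We replace these steps with two observations.

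The first is that commutators may be formed from any elements of the group. A suitable element $Z=W^xV^y$ has first superdiagonal entry zero, and commutation with such a $Z$ acts on the leading entry of the top row simply by multiplication. It follows that the group has full step as soon as one random point of $\Z^2$ avoids $n-2$ lines through the origin. A count of lattice points shows that it usually does.

The second is that the superdiagonal entries become independent sums of signs once we know the subscript of each letter. A bound on the central binomial coefficient then takes the place of the local limit theorem. This bound is valid for every $\ell$, so no part of either theorem has to be split into ranges.

Several ingredients come from the earlier papers. From \cite{DDS} we keep the recursion \eqref{eq:rec}, the two obstructions in Lemma~\ref{lem:obstruct}, the use of repeated commutation with one element, and the notion of supercommuting. Lemma~\ref{lem:short} is a condensed form of their argument for short words. The idea that zeros on a superdiagonal can reduce a corner entry to a single term appears in \cite{Harris}. Lemma~\ref{lem:wallis} is a classical Wallis-type bound, and Lemma~\ref{lem:lines} is a standard count by primitive vectors. Everything we use is proved below.

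\section{Preliminaries}\label{sec:prelim}

Throughout, $m=n-1\geq4$ and $G=\langle V,W\rangle$. In this section $V$ and $W$ may be any elements of $U_n(\Z)$. For $Z\in U_n(\Z)$ we abbreviate the superdiagonal entry $Z_{i,i+1}$ to $z_i$, and likewise for other letters. Each map $Z\mapsto z_i$ is a homomorphism to $\Z$. For $1\leq i,j\leq m$ put
\[
p_i=(v_i,w_i)\in\Z^2,\qquad \Delta_{i,j}=\det(p_i,p_j)=v_iw_j-w_iv_j .
\]

Let $\mc R$ be a ring (without identity) of strictly upper triangular integer matrices, and let $\mc R^d$ be the additive span of its $d$-fold products. Matrices in $\mc R^d$ are supported on the positions $(i,j)$ with $j-i\geq d$. The set $I+\mc R^d$ is a group, since inverses are given by finite geometric series. If $C=I+X$ with $X\in\mc R^d$ and $Z=I+Y$ with $Y\in\mc R$, then
\begin{equation}\label{eq:comm}
[C,Z]:=CZ(ZC)^{-1}=I+(XY-YX)(ZC)^{-1}\in I+XY-YX+\mc R^{d+2}.
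\end{equation}
By induction,
\begin{equation}\label{eq:series}
G\subseteq I+\mc R\quad\text{implies}\quad G_{d-1}\subseteq I+\mc R^d\ \text{ for all }d\geq1 .
\end{equation}
Taking $\mc R$ to consist of all strictly upper triangular integer matrices, we see that $G$ has step at most $m$. For the same $\mc R$, reading off one entry of \eqref{eq:comm} gives
\begin{equation}\label{eq:rec}
[C,Z]_{1,d+2}=C_{1,d+1}\,z_{d+1}-z_1\,C_{2,d+2}
\qquad(C\in G_{d-1},\ Z\in G,\ 1\leq d<m).
\end{equation}

We first record an obstruction to being abelian and an obstruction to full step.\footnote{Under the hypothesis of Part 2, \cite[Lemma 6]{DDS} states that the step is at most $\max\{k-1,n-1-k\}$. This fails for $n=4$, $k=2$, $V=I+e_{1,2}$, $W=I+e_{2,4}$. Only the weaker conclusion given here is used in \cite{DDS}.}

\begin{lemma}\label{lem:obstruct}
\leavevmode
\begin{enumerate}
\item If $\Delta_{i,i+1}\neq0$ for some $i$, then $G$ is not abelian.
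\item If $p_k=0$ for some $k$, then $G$ does not have full step.
\end{enumerate}
\end{lemma}

\begin{proof}
For Part 1, the $(i,i+2)$ entry of $VW-WV$ is $\Delta_{i,i+1}$.

For Part 2, let $\mc R$ be the ring of strictly upper triangular integer matrices whose $(k,k+1)$ entry is zero, so that $G\subseteq I+\mc R$. For $X_1,\dots,X_m\in\mc R$, the product $X_1\cdots X_m$ vanishes outside position $(1,n)$, and there its entry is $\prod_i(X_i)_{i,i+1}=0$. Thus $\mc R^m=0$, and $G_{m-1}$ is trivial by \eqref{eq:series}.
\end{proof}

The next lemma is all the algebra needed to establish full step.

\begin{lemma}\label{lem:criterion}
If $\Delta_{1,j}\neq0$ for all $2\leq j\leq m$, then $G$ has full step.
\end{lemma}

\begin{proof}
Let $Z=W^{v_1}V^{-w_1}\in G$. Then $z_j=\Delta_{1,j}$ for every $j$. In particular $z_1=0$, so the last term of \eqref{eq:rec} disappears. The hypothesis forces $p_1\neq0$, so we can choose $C^{(1)}\in\{V,W\}$ with $C^{(1)}_{1,2}\neq0$. Define $C^{(d+1)}=[C^{(d)},Z]\in G_d$. Applying \eqref{eq:rec} for $d=1,\dots,m-1$ gives
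\[
C^{(m)}_{1,n}=C^{(1)}_{1,2}\,\Delta_{1,2}\Delta_{1,3}\cdots\Delta_{1,m}\neq0 .
\]
Hence $G_{m-1}$ is nontrivial.
\end{proof}

\section{Distribution of the superdiagonal entries}\label{sec:dist}

We return to random $V$ and $W$. Say that the letter $A_i^{\pm1}$ has \emph{index} $i$ and \emph{sign} $\pm1$. The $2\ell$ indices and the $2\ell$ signs are uniform and mutually independent. Let $a_i$ and $b_i$ count the letters of index $i$ in $V$ and in $W$. Each count is binomial with parameters $\ell$ and $1/m$.

The entry $v_i$ is the sum of the signs of the letters of index $i$ in $V$, and similarly for $w_i$. Let $T_a$ denote a sum of $a$ independent uniform signs. Then \emph{given the indices, the $2m$ entries $v_i,w_i$ are independent, with $v_i$ distributed as $T_{a_i}$ and $w_i$ as $T_{b_i}$.}

\begin{lemma}\label{lem:wallis}
For all $a\geq0$ and $x\in\Z$ we have $\Prob(T_a=x)\leq(a+1)^{-1/2}$. For even $a$ we have $\Prob(T_a=0)\geq(2a+1)^{-1/2}$.
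\end{lemma}

\begin{proof}
Let $r_k=\Prob(T_{2k}=0)=4^{-k}\binom{2k}{k}=\prod_{j=1}^k\frac{2j-1}{2j}$. This is the largest value of $\Prob(T_a=x)$ both for $a=2k$ and for $a=2k-1$. Multiplying the inequalities
\[
\frac{4j-3}{4j+1}\leq\left(\frac{2j-1}{2j}\right)^2\leq\frac{2j-1}{2j+1}
\]
over $1\leq j\leq k$ gives $1/(4k+1)\leq r_k^2\leq1/(2k+1)$, and both claims follow.
\end{proof}

The upper bound shows that $p_i$ rarely lands in a small set.

\begin{lemma}\label{lem:small}
Fix $i$ and a number $N$. Let $\Lambda\subset\Z^2$ be a random set of at most $N$ points that is determined by the points $p_j$ with $j\neq i$. Then $\Prob(p_i\in\Lambda)\leq Nm/\ell$.
\end{lemma}

\begin{proof}
Condition on the indices and on all $p_j$ with $j\neq i$. By Lemma~\ref{lem:wallis}, the conditional probability that $p_i\in\Lambda$ is at most
\[
\frac{N}{\sqrt{(a_i+1)(b_i+1)}}\leq\frac N2\left(\frac1{a_i+1}+\frac1{b_i+1}\right).
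\]
Now take expectations, using
\[
\Ex\frac1{b_i+1}=\Ex\frac1{a_i+1}=\int_0^1\Ex\left[(1-s)^{a_i}\right]ds=\int_0^1\left(1-\frac sm\right)^\ell ds\leq\frac m{\ell+1} .\qedhere
\]
\end{proof}

We also need to know that the following two sets, which depend only on the indices, are large:
\[
J_1=\{i<m: i\text{ odd},\ a_i>0,\ b_{i+1}>0\},\qquad
J_2=\{i\leq m: a_i\text{ and }b_i\text{ even}\}.
\]

\begin{lemma}\label{lem:sets}
If $\ell\in\omega(\sqrt n)$, then $|J_1|\to\infty$ in probability. For any $\ell$, a.a.s.\ $|J_2|\geq m/8$.
\end{lemma}

\begin{proof}
We have $\Prob(a_i>0)=1-(1-1/m)^\ell\geq1-e^{-\ell/m}\geq\frac12\min\{1,\ell/m\}$. Also $\one_{a_i\text{ even}}=\frac12(1+(-1)^{a_i})$ and $\Ex(-1)^{a_i}=(1-2/m)^\ell\geq0$. The same holds for the $b_i$, and the two words are independent, so
\[
\Ex|J_1|\geq\tfrac14\lfloor m/2\rfloor\min\{1,\ell^2/m^2\},\qquad \Ex|J_2|\geq m/4 .
\]
Under the respective hypotheses, both means tend to infinity. For $i\neq j$,
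\begin{align*}
\Cov(\one_{a_i>0},\one_{a_j>0})&=(1-2/m)^\ell-(1-1/m)^{2\ell}\leq0,\\
4\Cov(\one_{a_i\text{ even}},\one_{a_j\text{ even}})&=(1-4/m)^\ell-(1-2/m)^{2\ell}\leq0,
\end{align*}
because $0\leq1-2x\leq(1-x)^2$ for $x\leq1/2$. Let $J$ be $J_1$ or $J_2$, and let $\mu=\Ex|J|$. Multiplying the inequalities for the two words gives $\Prob(i,j\in J)\leq\Prob(i\in J)\Prob(j\in J)$. So $|J|$ has variance at most $\mu$, and Chebyshev's inequality gives $\Prob(|J|\leq\mu/2)\leq4/\mu\to0$.
\end{proof}

\section{Asymptotic abelianness}\label{sec:comm}

\subsection{Parts 1 and 2 of Theorem~\ref{thm:abelian}: when $\ell/\sqrt n\to c\geq0$}
In this range $(1-2\ell/m)^\ell\to e^{-2c^2}$ and $\ell^3/m^2\to0$. Both parts therefore follow from the next lemma, Part 1 being the case $c=0$.

\begin{lemma}\label{lem:short}
If $2\ell\leq m$, then
\[
0\leq\Prob(G\text{ is abelian})-\left(1-\frac{2\ell}m\right)^\ell\leq\frac{17\ell^3}{m^2}.
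\]
\end{lemma}

\begin{proof}
Two letters commute unless their indices differ by exactly $1$. Following \cite{DDS}, say that the words \emph{supercommute} if each letter of $V$ commutes with each letter of $W$. In that case $G$ is abelian.

Let $B\leq2\ell$ count the $k\in\{1,\dots,m\}$ that differ by $1$ from the index of some letter of $V$. Given the letters of $V$, the words supercommute with probability $(1-B/m)^\ell$. Each $k$ with $1<k<m$ is counted in $B$ with probability $1-(1-2/m)^\ell\geq2\ell/m-2\ell^2/m^2$. Hence $\Ex(2\ell-B)\leq4\ell/m+2\ell^2/m\leq6\ell^2/m$. Since $x\mapsto x^\ell$ is increasing and $\ell$-Lipschitz on $[0,1]$,
\[
0\leq\Prob(\text{the words supercommute})-\left(1-\frac{2\ell}m\right)^\ell\leq\frac\ell m\Ex(2\ell-B)\leq\frac{6\ell^3}{m^2}.
\]

Now suppose that $G$ is abelian but the words do not supercommute. Then for some $i$, one word has a letter of index $i$ and the other has a letter of index $i+1$. A third letter must also have its index in $\{i,i+1\}$, since otherwise $\Delta_{i,i+1}=\pm1$, contrary to Lemma~\ref{lem:obstruct}. By a union bound over $i$ and over triples of letters, this has probability at most $m\binom{2\ell}3(2/m)^3\leq11\ell^3/m^2$.
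\end{proof}

\subsection{Part 3 of Theorem~\ref{thm:abelian}: when $\ell\in\omega(\sqrt n)$}
Here each element of $J_1$ gives an independent chance for $V$ and $W$ not to commute.

\begin{lemma}
If $\ell\in\omega(\sqrt n)$, then $\Prob(G\text{ is abelian})\to0$.
\end{lemma}

\begin{proof}
Condition on the indices and let $i\in J_1$. A nonempty sum of independent signs takes any given value with probability at most $1/2$, as one sees by fixing all signs but one. So $w_{i+1}\neq0$ with probability at least $1/2$. Given $w_i$, $v_{i+1}$ and a nonzero $w_{i+1}$, at most one value of $v_i$ makes $\Delta_{i,i+1}=v_iw_{i+1}-w_iv_{i+1}$ vanish. Hence $\Delta_{i,i+1}\neq0$ with conditional probability at least $1/4$.

The pairs $\{i,i+1\}$ with $i$ odd are disjoint, so these determinants are conditionally independent. By Lemmas~\ref{lem:obstruct} and~\ref{lem:sets},
\[
\Prob(G\text{ is abelian})\leq\Ex\left[(3/4)^{|J_1|}\right]\to0 .\qedhere
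\]
\end{proof}

\section{Full step}\label{sec:full}

\subsection{Part 1 of Theorem~\ref{thm:full}: when $\ell\in o(n^2)$}
By Lemma~\ref{lem:obstruct}, it is enough to find an $i$ with $p_i=0$.

\begin{lemma}
If $\ell\in o(n^2)$, then a.a.s.\ $p_i=0$ for some $i$.
\end{lemma}

\begin{proof}
Condition on the indices. For $i\in J_2$, Lemma~\ref{lem:wallis} shows that $p_i=0$ with probability at least $((2a_i+1)(2b_i+1))^{-1/2}\geq1/(a_i+b_i+1)$. By independence, the conditional probability that no $p_i$ vanishes is at most
\[
\exp\left(-\sum_{i\in J_2}\frac1{a_i+b_i+1}\right)\leq\exp\left(-\frac{|J_2|^2}{2\ell+m}\right).
\]
The last step is the Cauchy--Schwarz inequality together with $\sum_{i=1}^m(a_i+b_i+1)=2\ell+m$. By Lemma~\ref{lem:sets}, a.a.s.\ $|J_2|\geq m/8$. Since $m^2/(2\ell+m)\to\infty$, the claim follows.
\end{proof}

\subsection{Part 2 of Theorem~\ref{thm:full}: when $\ell\in\omega(n^2)$}
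Lemma~\ref{lem:criterion} asks that $p_2,\dots,p_m$ be nonzero and that $p_1$ avoid the lines they span. We first check that these lines contain few lattice points.

\begin{lemma}\label{lem:lines}
Let $R>0$. A union of at most $m$ lines through the origin contains at most $10R\sqrt m$ nonzero points of $\Z^2\cap[-R,R]^2$.
\end{lemma}

\begin{proof}
We may assume that the lines are distinct and that each contains a nonzero lattice point. The lattice points on such a line are the integer multiples of a vector $u$, unique up to sign. Call $h=\|u\|_\infty$ the \emph{height} of the line. A line of height $h$ has at most $2R/h$ nonzero lattice points in the square. There are $8h$ lattice points of sup norm $h$, and so at most $4h$ lines of height $h$. The lines of height at most $\sqrt m$ therefore contribute at most $\sum_{1\leq h\leq\sqrt m}4h\cdot2R/h\leq8R\sqrt m$ points. The other lines contribute at most $m\cdot2R/\sqrt m=2R\sqrt m$.
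\end{proof}

The following estimate completes the proof of Theorem~\ref{thm:full}.

\begin{lemma}
If $t=\ell/m^2\geq1$, then $G$ has full step with probability at least $1-13t^{-1/3}$.
\end{lemma}

\begin{proof}
Put $R=t^{2/3}\sqrt m$. Let $\Lambda$ be the set of nonzero points of $\Z^2\cap[-R,R]^2$ that lie in $\R p_j$ for some $j\geq2$. If $G$ does not have full step, then Lemma~\ref{lem:criterion} gives a $j\geq2$ for which $p_1$ and $p_j$ are linearly dependent. So one of three events occurs.
\begin{itemize}
\item Some $p_i$ is zero. By Lemma~\ref{lem:small} applied to the set $\{0\}$ for each $i$, this has probability at most $m\cdot m/\ell=t^{-1}$.
\item The point $p_1$ lies outside $[-R,R]^2$. Since $\Ex v_1^2=\Ex w_1^2=\Ex a_1=\ell/m$, Chebyshev's inequality bounds this probability by $2\ell/(mR^2)=2t^{-1/3}$.
\item The point $p_1$ lies in $\Lambda$. By Lemmas~\ref{lem:small} and~\ref{lem:lines}, this has probability at most $10R\sqrt m\cdot m/\ell=10t^{-1/3}$.
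\end{itemize}
The three bounds sum to at most $13t^{-1/3}$.
\end{proof}

\end{document}
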